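# Torsion of abelian varieties in p-adic towers: uniform bounds and an exact finiteness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be any $p$-adic field. We show that a $g$-dimensional abelian variety with good reduction over $K$ has at most $C^g$ torsion points over $K(\mu_{p^\infty})$, with $C$ explicit and depending only on $K$. A bound of the same shape holds over $K(K^{1/p^\infty})$. For Lubin–Tate towers and their iterate extensions we determine exactly when torsion is always finite. When it is, it is bounded in terms of the dimension, and an exponential bound holds if and only if the uniformizer is algebraic over $\mathbb Q$. We also prove a uniform version of Ribet's theorem on cyclotomic torsion for semistable abelian varieties over number fields.

## 1. Introduction

A $p$-adic field is a finite extension of $\mathbb Q_p$; the prime $p=2$ is allowed throughout. A *Weil $q$-number* is an algebraic integer all of whose complex conjugates have absolute value $\sqrt q$.

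Let $k$ be a $p$-adic field with residue field $\mathbb F_q$ and uniformizer $\pi$, and let $k_\pi$ be the Lubin–Tate extension. For a finite extension $K/k$, let $\widetilde K$ be Ozeki's iterate extension [O2]. It is generated over $K$ by all $\pi$-power division points of all $K$-points of the Lubin–Tate formal group.

### Previous results

**Finiteness.** Let $A/K$ have potentially good reduction. Its torsion is finite over $K(\mu_{p^\infty})$ by Imai [Im], and over $K(K^{1/p^\infty})$ by Kubo and Taguchi [KT]. Ozeki [O1, O2] proved finiteness over $Kk_\pi$ and $\widetilde K$ under a sufficient condition on $\mathrm{Nr}_{k/\mathbb Q_p}\pi$. In [O5, §4] he gave a necessary condition for the failure of finiteness when $k/\mathbb Q_p$ is Galois. He also gave sufficient conditions, for example that $\mathrm{Nr}_{k/\mathbb Q_p}\pi$ be a Weil $q$-number.

**Uniformity.** Clark and Xarles [CX] bounded torsion over $K$ itself. Over the fields of Imai and Kubo–Taguchi, Ozeki [O3, O4] obtained bounds depending only on $K$ and $g$ for abelian varieties *with complex multiplication*. His explicit bounds exceed $p^{(2g)!}$, and both papers ask whether the CM hypothesis can be removed. Ozeki and Yoshida treated elliptic curves over $\mathbb Q_p$ [OY1]. In [OY2] they proved a decomposition theorem in any dimension when $A$ becomes semistable over a field of ramification index less than $p-1$. It determines $A(K(\mu_{p^\infty}))_{\rm tors}$ when $p$ is odd, $K$ is unramified and $A$ has good reduction.

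**Number fields.** Ribet [Ri] proved that $A(F(\mu_\infty))_{\rm tors}$ is finite for every abelian variety over a number field $F$. Uniform results include those for elliptic curves over $\mathbb Q$ [Ch] and for CM abelian varieties with everywhere good reduction [O4].

### New results

**Theorem 1 (uniform Imai theorem).** *Let $K$ be a $p$-adic field with ramification index $e$. Put $K_n=K(\mu_{p^n})$ and $N=5v_p(e)+8$. Let $Q\le p^{[K:\mathbb Q_p]}$ be the order of the residue field of $K_\infty$. Let $A/K$ have good reduction and dimension $g$. Then $\mathrm{Gal}(K_\infty/K_N)$ acts on $A(K_\infty)[p^\infty]/A(K_N)[p^\infty]$ through the cyclotomic character, and*
$$\#A(K_\infty)_{\rm tors}\le \bigl(p^8e^6(1+\sqrt Q)\bigr)^{4g}.$$
*For potentially good reduction, the inequality holds with $e$ replaced by $4^{4g^2}e$.*

Powers of an elliptic curve show that exponential growth in $g$ cannot be avoided.

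For a set $S$ of $\mathbb Q_p$-embeddings $k\to\overline{\mathbb Q}_p$, put
$$\pi_S=\prod_{\sigma\in S}\sigma(\pi).$$
For an extension $L/K$, let $t_L(g)$ be the supremum of $\#A(L)_{\rm tors}$ over all $A/K$ with good reduction and dimension at most $g$.

**Theorem 2.** *Let $L$ be $Kk_\pi$ or $\widetilde K$; when $(k,\pi)=(\mathbb Q_p,p)$, we also allow $L=K(K^{1/p^\infty})$.*

1. *If some $\pi_S$ is a Weil $q$-number, then $A(k_\pi)[p^\infty]$ is infinite for some abelian variety $A/k$ with good reduction.*
2. *If no $\pi_S$ is a Weil $q$-number and $\pi$ is algebraic over $\mathbb Q$, then $t_L(g)\le C^g$ for some $C=C(L/K)$.*
3. *If no $\pi_S$ is a Weil $q$-number and $\pi$ is transcendental, then every $t_L(g)$ is finite, but $\limsup_g t_L(g)^{1/g}=\infty$.*

**Corollary 3.** *Let $L$ be as in Theorem 2.*

1. *All abelian varieties with potentially good reduction over all finite extensions of $L$ have finite torsion if and only if no $\pi_S$ is a Weil $q$-number. In that case, for $A/K$ with potentially good reduction, $\#A(L)_{\rm tors}$ is bounded in terms of $L/K$ and $\dim A$.*
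2. *All commutative algebraic groups over all finite extensions of $L$ have finite torsion if and only if, in addition, $q^{-1}\mathrm{Nr}_{k/\mathbb Q_p}\pi$ is not a root of unity.*

This replaces the hypotheses of [O2, Theorems 1.1 and 1.2] by necessary and sufficient ones. The Kubo–Taguchi field falls under case 2 of Theorem 2, which answers the question of [O3].

No condition on the norm alone can be exact. For example, let $k$ be unramified quadratic and $\pi=pu$ with $\mathrm{Nr}\,u=1$. Finiteness for abelian varieties with potentially good reduction fails when $u=1$ and holds when $u$ is transcendental.

Two general theorems lie behind this. For a $p$-divisible group $\mathcal G$ over $\mathcal O_K$, let $\mathrm{Fr}$ be the Frobenius endomorphism of its special fibre over the residue field $\mathbb F_{q_K}$. Let $P_{\mathcal G}\in\mathbb Z_p[X]$ be its characteristic polynomial. For $\mathcal G=A[p^\infty]$ this is the usual Weil polynomial $P_A$. We write $\mathcal G(L)$ for the $L$-rational torsion points. We call $\mathcal G$ *of Weil type* if $\mathrm{Fr}$ is killed by a separable polynomial whose roots are Weil $q_K$-numbers.

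**Theorem 4.** *Let $L/K$ be any $p$-adic Lie extension with finite residue field. There are a constant $C$ and a $p$-divisible group $\mathcal G_L$ over $\mathcal O_K$, all of whose torsion points are $L$-rational, such that*
$$\#A(L)_{\rm tors}\le C^{\dim A}\,\bigl|\mathrm{Res}(P_A,P_{\mathcal G_L})\bigr|_p^{-1}$$
*for every $A/K$ with good reduction for which this resultant is nonzero.*

**Theorem 5.** *For any algebraic extension $L$ of a $p$-adic field $K$, the following are equivalent.*

- *(a) $A(L)[p^\infty]$ is finite for every $A/K$ with good reduction.*
- *(b) For such $A$, its order is bounded in terms of $L/K$ and $\dim A$.*
- *(c) $\mathcal G(L)$ is finite for every $\mathcal G/\mathcal O_K$ of Weil type.*

Finally, Theorem 1 has a global consequence.

**Theorem 6 (uniform Ribet theorem).** *Every number field $F$ has an explicit finite extension $F'$ such that, for every semistable $A/F$ of dimension $g\geq 1$,*
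$$\#A(F(\mu_\infty))_{\rm tors}\le\Bigl(\max_{A'}\#A'(F')_{\rm tors}\Bigr)^{8\log_2(4g)},$$
*where $A'$ runs over the $F$-isogeny class of $A$. If $A$ also has good reduction at a prime $\mathfrak p$, then*
$$\#A(F(\mu_\infty))_{\rm tors}\le C^{\,g\log_2(4g)}$$
*with $C$ effectively computable from $F$ and $\mathfrak p$.*

The constants in Theorems 2, 4 and 5 are not made explicit, and we do not remove semistability from Theorem 6.

**Sources of ideas.** Section 3 combines Fontaine's pairing of points with differentials [F1] with the decomposition underlying Tate's normalized traces. See [Be, IMZ] for related uses of differentials. The ring in §4 is modelled on Ramakrishna's flat deformation condition. Honda–Tate theory is used for related existence problems in [Vo, O5]. Lemma 6.2 uses classical devices of Gelfond and Robinson. Section 7 follows the outline of [Ri].

## 2. Preliminaries

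We normalize $v(p)=1$, write $\chi$ for the cyclotomic character, and denote special fibres by a bar. A finite $\mathbb Z_p[G_K]$-module is *flat* if it is the generic fibre of a finite flat commutative group scheme over $\mathcal O_K$. We use the following known results.

**(R1)** [Ra, §2.1 and Prop. 2.3.1] Submodules and quotients of a flat module come from flat closed subgroups and quotients of any given model. If $T$ is a $G_K$-lattice and every $T/p^nT$ is flat, then $T$ is the Tate module of a $p$-divisible group over $\mathcal O_K$.

**(R2)** [Bo, Thm. 1.1], [VZ] There is $c=c(K)$ such that $p^c$ times any homomorphism between generic fibres of finite flat commutative $p$-group schemes extends over $\mathcal O_K$.

**(R3)** For some $u=u(K)$, the upper ramification group $G_K^u$ acts trivially on all flat modules killed by $p$ [F2]. In a $p$-adic Lie extension with finite residue field, all upper ramification groups are open [Se].

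**(R4)** The representations $V_p\mathcal G$ are exactly the crystalline representations with Hodge–Tate weights in $\{0,1\}$ (Fontaine, Breuil, Kisin; see [Ki, Cor. 2.2.6]). The rational Dieudonné module of $\overline{\mathcal G}$ is $D_{\rm cris}((V_p\mathcal G)^\vee)$.

**(R5)** [Co, Prop. B.4] A $p$-adic character $\psi$ of $G_K$ is crystalline if and only if
$$\psi(\mathrm{Art}_Kx)=\prod_{\tau:K\to\overline{\mathbb Q}_p}\tau(x)^{-n_\tau}\qquad(x\in\mathcal O_K^\times)$$
for some integers $n_\tau$, which are then its Hodge–Tate weights. The linear Frobenius on $D_{\rm cris}(\psi^{-1})$ is the scalar $\psi(\mathrm{Art}_K\varpi)\prod_\tau\tau(\varpi)^{n_\tau}$, for any uniformizer $\varpi$. Here $\mathrm{Art}_K$ has the arithmetic normalization.

**(R6)** (Honda–Tate [Ta]) Let $P\in\mathbb Z[X]$ be monic with all roots Weil $p^a$-numbers. Then $P^{2a}$ is the Weil polynomial of an abelian variety over $\mathbb F_{p^a}$, since the local invariants in Tate's formula have denominators dividing $2a$. The Frobenius of an abelian variety over a finite field is semisimple.

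The next two lemmas are standard.

**Lemma 2.1.** *Let $A/K$ have good reduction and dimension $g$, and let $e$ be the ramification index of $K$. A torsion point of $A(\overline K)$ that is congruent to $0$ modulo $p^2$ is zero. Moreover,*
$$\#A(K)[p^\infty]\le\Bigl(\frac{pe}{p-1}\Bigr)^{2g}\#\overline A(\mathbb F_{q_K})[p^\infty].$$

*Proof.* For $P$ in the formal group, let $v(P)$ be the least valuation of a coordinate. The logarithm shows that nonzero torsion points have $v(P)\le 1/(p-1)$. For such points, $v(pP)\ge\min(1+v(P),pv(P))=pv(P)$. So a $K$-point of the formal group of exact order $p^t>1$ satisfies $p^{t-1}/e\le1/(p-1)$. ∎

**Lemma 2.2.** *Let $A$ be an abelian variety over a field $E$ of characteristic zero, and let $M'\subset M$ be finite $G_E$-stable subgroups. Suppose that $G_{E'}$ acts on $M/M'$ trivially or through $\chi$, for some algebraic extension $E'/E$. Then $A'(E')$ has a subgroup of order $\#(M/M')$ for some $A'$ that is $E$-isogenous to $A$.*

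*Proof.* In the first case take $A'=A/M'$. In the second take $A'=(A/M)^\vee$, which contains the Cartier dual of $M/M'$. ∎

## 3. The cyclotomic tower: proof of Theorem 1

Put $s=v_p(e)+1$ and $m=s+1$. The index of $\chi(I_K)$ in $\mathbb Z_p^\times$ divides $e$, so
$$\chi(I_K)\supset(1+p^2\mathbb Z_p)^e=1+p^m\mathbb Z_p. \tag{1}$$
Thus $\chi$ identifies $\mathrm{Gal}(K_\infty/K_n)$ with $1+p^n\mathbb Z_p$ for $n\ge m$.

### Step 1: a derivation

Let $O=\mathcal O_{K_\infty}$ and $O'=\mathcal O_{K_m}[\mu_{p^\infty}]$. We claim that
$$p^sO\subset O'. \tag{2}$$
Write $\mathcal O_K=\mathbb Z_p[\theta]$, and let $f$ be the minimal polynomial of $\theta$. The usual bound for the different gives $v(f'(\theta))\le1-1/e+v_p(e)<s$. The minimal polynomial $f_1$ of $\theta$ over $\mathbb Q_p(\mu_{p^\infty})$ divides $f$, so $f_1'(\theta)$ divides $f'(\theta)$. Euler's dual basis formula gives $f_1'(\theta)O\subset\mathbb Z_p[\mu_{p^\infty}][\theta]$, which proves (2).

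Fix an isomorphism $x\mapsto\varepsilon^x$ from $\mathbb Q_p/p^m\mathbb Z_p$ to $\mu_{p^\infty}$. By (1), $O'$ is free over $\mathcal O_{K_m}$ on the $\varepsilon^x$, where $x$ runs over representatives of $\mathbb Q_p/\mathbb Z_p$. Write
$$O'=\bigoplus_{j\ge0}O'_j,$$
where $O'_0=\mathcal O_{K_m}$ and, for $j\ge1$, $O'_j$ is spanned by the $\varepsilon^x$ with $v(x)=-j$. Each $O'_j$ lies in $K_{m+j}$ and is stable under $\mathrm{Gal}(K_\infty/K_m)$.

The formula $\partial(\varepsilon^x)=x\varepsilon^x$ defines an $\mathcal O_{K_m}$-linear derivation $\partial:O'\to K_\infty/O'$. Define
$$D:O\to K_\infty/O,\qquad D(y)=\partial(p^{2s}y)\bmod O.$$
The Leibniz rule for $(p^sy)(p^sz)$ shows that $D$ is a derivation. For $\gamma\in\mathrm{Gal}(K_\infty/K_m)$ we have $D(\gamma y)=\chi(\gamma)\gamma D(y)$, since $\gamma\varepsilon^x=\varepsilon^{\chi(\gamma)x}$.

Suppose that $p^rD(y)=0$. By (2), $p^{r+2s}\partial(p^sy)=0$. So for $j\ge r+2s$, the $O'_j$-component of $p^sy$ is divisible by $p^{j-r-2s}$. For $j>3s+r+1$ it is therefore divisible by $p^{s+2}$. Hence
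$$p^rD(y)=0\ \Longrightarrow\ \gamma y\equiv y\pmod{p^2O}\quad\text{for all }\gamma\in\mathrm{Gal}(K_\infty/K_{m+3s+r+1}). \tag{3}$$

### Step 2: differentiating points

Let $\mathcal A/\mathcal O_K$ be the abelian scheme extending $A$, and let $\omega_1,\dots,\omega_g$ be a basis of its invariant differentials. For $P\in A(K_\infty)=\mathcal A(O)$, let $\delta_i(P)$ be the image of $P^*\omega_i$ under the $O$-linear map $\Omega_{O/\mathcal O_K}\to K_\infty/O$ induced by $D$. Invariance of $\omega_i$ makes $\delta_i$ additive, and
$$\delta_i(\gamma P)=\chi(\gamma)\gamma\delta_i(P)\qquad(\gamma\in\mathrm{Gal}(K_\infty/K_m)). \tag{4}$$

Suppose that $P$ is torsion and $p^r\delta_i(P)=0$ for all $i$. Since $O$ is local, $P$ and its conjugates factor through a single affine open subset of $\mathcal A$. The $\omega_i$ generate $\Omega_{\mathcal A/\mathcal O_K}$, so $p^rD(y(P))=0$ for every function $y$ on this open set. For $\gamma$ as in (3), it follows that $\gamma P\equiv P\pmod {p^2}$, and then $\gamma P=P$ by Lemma 2.1. Thus, for torsion points $P$,
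$$p^r\delta_i(P)=0\text{ for all }i\ \Longrightarrow\ P\in A(K_{m+3s+r+1}). \tag{5}$$
In particular $A(K_\infty)[p^2]\subset A(K_{m+3s+3})$. This holds for every abelian variety with good reduction over $K$.

### Step 3: the Galois action

Put $n=4s+2$, so that $m+n=N$ and $n\ge3s+3$. Let $\gamma$ be a topological generator of $\mathrm{Gal}(K_\infty/K_N)$. Let $M=A(K_\infty)[p^t]$, with $t$ arbitrary.

The last statement of Step 2, applied to the abelian variety $A/p^2M$, gives
$$(\gamma-1)M\subset p^2M. \tag{6}$$

Fix $i$. Let $Z$ be the image of $\delta_i(M)$ under multiplication by $p^s$, viewed as a map $K_\infty/O\to K_\infty/O'$. By (4), (6) and the congruence $\chi(\gamma)\equiv1\pmod{p^2}$, the finite group $Z$ satisfies $(\gamma-1)Z\subset p^2Z$. So does its projection $Z_j$ to $O'_j\otimes\mathbb Q_p/\mathbb Z_p$.

Let $j>n$ and $\tau=\gamma^{p^{j-n-1}}$. Then $\tau$ multiplies each basis vector $\varepsilon^x$ of $O'_j$ by a primitive $p$-th root of unity. Hence $1+\tau+\dots+\tau^{p-1}$ kills $Z_j$, and
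$$pZ_j\subset(\gamma-1)Z_j\subset p^2Z_j.$$
This forces $pZ_j=0$. As $\gamma$ fixes $O'_j$ for $j\le n$, it fixes $pZ$, and therefore it fixes $p^{s+1}\delta_i(M)$. By (4),
$$p^{s+1}\delta_i\bigl((\gamma-\chi(\gamma))P\bigr)=0\qquad(P\in M).$$
Now (5) with $r=s+1$ gives $(\gamma-\chi(\gamma))M\subset A(K_N)$. This is the first assertion of the theorem.

### Step 4: counting

The ramification index of $K_N$ is at most $e(p-1)p^{N-1}$. Apply Lemmas 2.2 and 2.1 to $M_0=M\cap A(K_N)$ and to $M/M_0$. Isogenous abelian varieties over a finite field have equally many points, so
$$\#M\le(ep^N)^{4g}\bigl(\#\overline A(\mathbb F_Q)[p^\infty]\bigr)^2.$$
The prime-to-$p$ torsion injects into $\overline A(\mathbb F_Q)$. Since $ep^N\le p^8e^6$ and $\#\overline A(\mathbb F_Q)\le(1+\sqrt Q)^{2g}$, the bound follows.

Suppose now that $A$ has potentially good reduction. Choose $l\in\{3,4\}$ prime to $p$, and a Frobenius element $\varphi\in G_{K_\infty}$. Let $K'$ be the fixed field of $\varphi$ in $K^{\rm ur}(A[l])$. The closed subgroup generated by $\varphi$ meets the finite inertia group trivially. Hence $K'/K$ is finite and $K'K^{\rm ur}=K^{\rm ur}(A[l])$. So $e(K'/K)\le4^{4g^2}$, and $A$ has good reduction over $K'$ [ST, §2]. As $\varphi$ fixes $K'K_\infty$, this field still has residue field $\mathbb F_Q$. Apply the bound over $K'$. ∎

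## 4. Lie towers: proof of Theorem 4

Let $G=\mathrm{Gal}(L/K)$ and $\Lambda=\mathbb Z_p[[G]]$. Consider the open two-sided ideals $J$ for which the left module $\Lambda/J$ is flat. By (R1), they are closed under finite intersections. Put
$$R=\varprojlim_J\Lambda/J.$$
Every flat $G$-module $M$ is an $R$-module, because $\Lambda/\mathrm{Ann}(M)$ embeds in a finite power of $M$.

**The ring $R$ is finite over $\mathbb Z_p$.** By (R3), a single open normal subgroup $U\subset G$ acts trivially on every $\Lambda/(J+p\Lambda)$. By Nakayama's lemma, a fixed set of representatives of $G/U$ spans every $\Lambda/J$ over $\mathbb Z_p$. By compactness it spans $R$.

In particular $p^nR$ is open in $R$, so $R/p^nR$ is a quotient of some $\Lambda/J$ and is flat. By (R1), the lattice $T=R/R_{\rm tors}$ is the Tate module of a $p$-divisible group $\mathcal G_L$. Its torsion points are $L$-rational. Write $P_L=P_{\mathcal G_L}$, and choose $b$ with $p^bR_{\rm tors}=0$.

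Let $A$ have good reduction and dimension $g$, and put $M=A(L)[p^n]$. A surjection $R^r\to M$ gives a surjection $T^r\cong p^bR^r\to p^bM$. Thus $p^bM$ has two finite flat models:

- its closure $\mathcal N$ in the abelian scheme extending $A$;
- a quotient $\mathcal N'$ of $\mathcal G_L[p^n]^r$.

By Cayley–Hamilton, $P_L(\mathrm{Fr})$ kills $\overline{\mathcal N'}$. By (R2), multiplication by $p^{2c}$ on $\mathcal N$ factors through $\mathcal N'$. Frobenius commutes with all homomorphisms over the residue field, so
$$\overline{\mathcal N}\subset\ker\bigl(p^{2c}P_L(\mathrm{Fr})\text{ on }\overline A[p^\infty]\bigr).$$
Taking the determinant on the Dieudonné module shows that this kernel has order $p^{4cg}|\mathrm{Res}(P_A,P_L)|_p^{-1}$. Therefore
$$\#M\le p^{(2b+4c)g}\,|\mathrm{Res}(P_A,P_L)|_p^{-1},$$
independently of $n$. The prime-to-$p$ torsion has order at most $(1+\sqrt{Q_L})^{2g}$, where $Q_L$ is the order of the residue field of $L$. ∎

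## 5. Constructing abelian varieties: proof of Theorem 5

**Proposition 5.1.** *Let $\mathcal G/\mathcal O_K$ be of Weil type. Let $B$ be an abelian variety over the residue field such that $P_{\mathcal G}$ divides $P_B$. Then $\mathcal G$ is a direct factor of $\mathcal A[p^\infty]$ for some abelian scheme $\mathcal A/\mathcal O_K$ of dimension $2\dim B$.*

Such a $B$ always exists by (R6).

*Proof.* Write $q_K=p^a$, and let $K^0$ be the maximal unramified subfield of $K$. Choose a separable $f\in\mathbb Q_p[X]$, with $f(0)\ne0$, that kills Frobenius on both $\overline{\mathcal G}$ and $B$. Their isocrystals are modules over $K^0[\varphi]/(f(\varphi^a))$, where $\varphi$ is the semilinear Frobenius. This ring is a product of cyclic central simple algebras, one for each irreducible factor of $f$. Its modules are therefore semisimple and determined by the characteristic polynomial of $\varphi^a$. Hence $B[p^\infty]$ is isogenous to $\overline{\mathcal G}\times Y$ for some $p$-divisible group $Y$.

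Lift $Y$ to a $p$-divisible group $\mathcal Y$ over $\mathcal O_K$, which is possible by [Il]. Put $\mathcal X=\mathcal G\times\mathcal Y$ and $X=\overline{\mathcal X}$. After changing $B$ by an isogeny, we have $B[p^\infty]=X$.

It remains to find a polarization that lifts. Let $\lambda$ be a polarization of $B$. Put $n=p^3-1$, and choose $u\in\mathbb Z_p$ with $u^2=-n$. Then $\mu=\mathrm{diag}(\lambda,n\lambda)$ is a polarization of $B^2$. The isogeny $\iota(x,y)=(u(x-y),x+y)$ of $X^2$ satisfies
$$\iota^\vee\mu\iota=\begin{pmatrix}0&2n\lambda\\2n\lambda&0\end{pmatrix}.$$
On $p$-divisible groups, $\lambda^\vee=-\lambda$ under Cartier biduality. So the quasi-isogeny $\rho=\iota\circ(1\times\lambda^{-1}):X\times X^\vee\to X^2$ satisfies
$$\rho^\vee\mu\rho=\begin{pmatrix}0&2n\\-2n&0\end{pmatrix}. \tag{7}$$

Choose $j$ such that $p^j\rho^{-1}$ is an isogeny, and let $A_0$ be the quotient of $B^2$ by its kernel. Then $A_0[p^\infty]=X\times X^\vee$. A suitable positive multiple of $\mu$ descends to a polarization $\mu_0$ of $A_0$ that acts on the $p$-divisible group as an integer multiple of (7). This matrix has scalar entries, so it lifts to $\mathcal X\times\mathcal X^\vee$.

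By the Serre–Tate theorem, $(A_0,\mu_0)$ lifts to a polarized formal abelian scheme with $p$-divisible group $\mathcal X\times\mathcal X^\vee$. It is algebraizable by Grothendieck's existence theorem. ∎

*Proof of Theorem 5.* Clearly (b) implies (a), and Proposition 5.1 shows that (a) implies (c).

Suppose that (b) fails. Then there are abelian varieties $A_i$ with good reduction and fixed dimension $g$, and points $x_i\in A_i(L)$ of exact order $p^i$. There are finitely many Weil polynomials of degree $2g$. So a single separable polynomial $f\in\mathbb Z[X]$, with Weil numbers as roots, kills the Frobenius of every $\overline{A_i}$.

Choose a basis of $T_pA_i$ whose first vector reduces to $x_i$. Since $G_K$ is topologically finitely generated, a subsequence of the resulting representations stabilizes modulo every power of $p$. The limit is a lattice $T$ whose first basis vector is fixed by $G_L$. Each $T/p^nT$ is isomorphic to some $A_i[p^n]$.

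By (R1), $T=T_p\mathcal G$ for some $\mathcal G$. By (R2), $p^{2c}f(\mathrm{Fr})$ kills $\overline{\mathcal G}[p^n]$ for all $n$, so $f(\mathrm{Fr})=0$. Thus $\mathcal G$ is of Weil type and $\mathcal G(L)$ is infinite, so (c) fails. ∎

## 6. Lubin–Tate towers: proof of Theorem 2

Let $L$ be as in Theorem 2, and put $H=\mathrm{Gal}(L/Kk_\pi)$. We use three properties:

- $H$ is a finitely generated $\mathbb Z_p$-module, so $L/K$ is a $p$-adic Lie extension.
- $L$ has finite residue field.
- In every $p$-adic representation of $\mathrm{Gal}(L/K)$, an open subgroup of $H$ acts unipotently.

These are clear for $Kk_\pi$. For $\widetilde K$ they are [O2, Theorem 5.7 and Propositions 5.5, 5.4]. For $K(K^{1/p^\infty})$ they follow from Kummer theory and [KT, Lemmas 2.2, 2.3].

Let $\chi_\pi$ be the Lubin–Tate character. It satisfies $\chi_\pi(\mathrm{Art}_k\pi)=1$, and $\chi_\pi(\mathrm{Art}_kx)=x^{-1}$ for units $x$. Put
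$$\psi_S=\prod_{\sigma\in S}\sigma\circ\chi_\pi.$$
By (R5), $\psi_S$ is crystalline with weights in $\{0,1\}$, and Frobenius acts on $D_{\rm cris}(\psi_S^{-1})$ by $\pi_S$.

### Part 1

By (R4), the $\mathbb Q_p$-representation underlying $\psi_S$ comes from a nonzero $p$-divisible group over $\mathcal O_k$. All its torsion points are $k_\pi$-rational. If $\pi_S$ is a Weil $q$-number, its minimal polynomial kills Frobenius, so this group is of Weil type. Apply Proposition 5.1.

### The upper bounds

**Lemma 6.1.** *Every root of $P_{\mathcal G_L}$ has the form $\zeta\pi_S^{\,f}$, where $\zeta$ is a root of unity and $f$ is the residue degree of $K/k$.*

*Proof.* Let $V$ be the semisimplification of $V_p\mathcal G_L\otimes\overline{\mathbb Q}_p$. Some subgroup $H^{p^j}$ acts unipotently on $V$. It is normal in $\mathrm{Gal}(L/K)$, so it acts trivially. Hence $H$ has finite image, and some open subgroup of the image of $\mathrm{Gal}(L/K)$ meets that image trivially. So for some finite $K'/K$, the action of $G_{K'}$ factors through $\mathrm{Gal}(K'k_\pi/K')$.

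The composition factors over $K'$ are therefore characters $\psi=\eta\circ\chi_\pi$, where $\eta$ is a continuous character of an open subgroup of $\mathcal O_k^\times$. Near $1$,
$$\eta(x)=\exp\Bigl(\sum_\sigma a_\sigma\sigma(\log x)\Bigr)$$
for some $a_\sigma\in\overline{\mathbb Q}_p$. On units of $K'$ we have $\chi_\pi(\mathrm{Art}_{K'}x)=\mathrm{Nr}_{K'/k}(x)^{-1}$. Comparing with (R5), and using linear independence of embeddings, gives $n_\tau=a_{\tau|k}$. By (R4), every $a_\sigma$ is $0$ or $1$.

Thus, after enlarging $K'$, each $\psi$ is the restriction of some $\psi_S$. By (R4), each root $\alpha$ of $P_{\mathcal G_L}$ then satisfies $\alpha^{f'}=\pi_S^{ff'}$ for some $S$, where $f'$ is the residue degree of $K'/K$. ∎

Suppose that no $\pi_S$ is a Weil $q$-number. By Lemma 6.1, no root of $P_{\mathcal G_L}$ is a Weil $q_K$-number, so the resultant in Theorem 4 never vanishes. Only finitely many $P_A$ occur in each dimension. Hence $t_L(g)<\infty$.

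Suppose also that $\pi$ is algebraic. Then the roots of $P_{\mathcal G_L}$ are algebraic, and none of their conjugates is a Weil $q_K$-number. So $P_{\mathcal G_L}$ divides, in $\mathbb Z_p[X]$, a polynomial $u\in\mathbb Z[X]$ with no Weil $q_K$-number as a root. The resultant $\mathrm{Res}(P_A,u)$ is a nonzero integer, and
$$|\mathrm{Res}(P_A,P_{\mathcal G_L})|_p^{-1}\le|\mathrm{Res}(P_A,u)|_\infty\le\Bigl(\max_{|z|=\sqrt{q_K}}|u(z)|\Bigr)^{2\dim A}.$$
This proves part 2.

### The lower bound for transcendental $\pi$

Put $d=[k:\mathbb Q_p]$ and $q=p^a$.

**Lemma 6.2.** *Let $x\in\mathcal O_k$ be transcendental and let $b>0$. There is a monic $h\in\mathbb Z[T]$, of some degree $m\geq1$, that has $m$ distinct roots in $(-2\sqrt q,2\sqrt q)$ and satisfies $v(h(x))\ge bm$.*

*Proof.* For $0\ne f\in\mathbb Z[T]$, put $\mathrm{sz}(f)=\deg f+\log_2M(f)$, where $M$ is the Mahler measure. This size is additive in products. The sum $\|f\|$ of the absolute values of the coefficients satisfies $M(f)\le\|f\|\le2^{\mathrm{sz}(f)}$.

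Apply the pigeonhole principle to the values at $x$ of the $2^{n^2}$ polynomials of degree less than $n$ with coefficients in $[0,2^n)$. It gives $f\ne0$ with $\mathrm{sz}(f)=O(n)$ and $v(f(x))\gg n^2$. So the ratio $v(f(x))/\mathrm{sz}(f)$ is unbounded. By additivity, it is unbounded on irreducible polynomials. It is bounded on constants, and it is finite for each $f$ because $x$ is transcendental. Hence there are two coprime nonconstant polynomials $f_1,f_2$ with ratio at least $20b$.

Take a large integer $t$, and replace $f_1,f_2$ by powers so that
$$t\le\mathrm{sz}(f_i)\le2t,\qquad d\le n:=\deg f_1+\deg f_2\le4t.$$
Put $m=20t$. The polynomials $T^if_1$ for $i<\deg f_2$ and $T^jf_2$ for $j<\deg f_1$ form a basis of the rational polynomials of degree less than $n$. Each has norm at most $4^t$ and has valuation at least $bm$ at $x$.

Let $\Phi\in\mathbb Z[T]$ be the monic polynomial with $\Phi(z+q/z)=z^m+(q/z)^m$. Since $1,x,\dots,x^{n-1}$ span $\mathbb Z_p[x]$, some $r\in\mathbb Z[T]$ of degree less than $n$ satisfies $v(\Phi(x)-r(x))\ge bm$. Subtracting an integer combination of the basis, we may assume that $\|r\|\le n4^t$. On $[-2\sqrt q,2\sqrt q]$ we then have
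$$|r|\le4t\cdot4^t(2\sqrt q)^{4t}\le q^{10t}=q^{m/2}.$$
On the other hand, $\Phi(2\sqrt q\cos\theta)=2q^{m/2}\cos m\theta$. So $h=\Phi-r$ changes sign $m$ times on this interval. ∎

Let $\pi$ be transcendental and $b>2$. Apply the lemma to $x=\pi+q/\pi$, and put $P(X)=X^mh(X+q/X)$. This polynomial is separable of degree $2m$, its roots are Weil $q$-numbers, and $v(P(\pi))\ge bm$. Let
$$U(Y)=\prod_{P(\beta)=0,\ v(\beta)=v(\pi)}(Y-\beta/\pi)\in\mathcal O_k[Y].$$
The other roots $\beta$ of $P$ satisfy $v(\pi-\beta)\le v(\pi)\le1$. Hence $v(U(1))\ge(b-2)m$.

Let $W=\mathcal O_k[Y]/(U)$, with the unramified $G_k$-action in which arithmetic Frobenius acts by the unit $Y$. Let $\mathcal G$ be the twist of the Lubin–Tate $p$-divisible group by $W$, so that $T_p\mathcal G=W(\chi_\pi)$. Its Frobenius is $\pi Y$, by (R5). Thus $P(\mathrm{Fr})=0$, and $P_{\mathcal G}$ divides $P^d$. By (R6) and Proposition 5.1, $\mathcal G$ is a direct factor of the $p$-divisible group of an abelian scheme over $\mathcal O_k$ of dimension $4adm$.

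The group $\mathcal G(k_\pi)$ contains the kernel of $Y-1$ on $W\otimes\mathbb Q_p/\mathbb Z_p$. This kernel has order $\#(\mathcal O_k/U(1))\ge p^{(b-2)m}$. Therefore
$$t_L(4adm)\ge p^{(b-2)m}.$$
Since $b$ is arbitrary, part 3 follows. ∎

### Proof of Corollary 3

Every finite extension of $L$ lies in a tower of the same kind over a finite extension $K'/K$. Given an abelian variety with potentially good reduction, we may enlarge $K'$ so that it is defined and has good reduction over $K'$. The equivalence in part 1 then follows from Theorem 2. For $A/K$ we may take $K'=K(A[12])$. Only finitely many such fields occur in each dimension, which gives uniformity.

For part 2, note that $\chi^{-1}\cdot(\mathrm{Nr}_{k/\mathbb Q_p}\circ\chi_\pi)$ is unramified and sends Frobenius to $q^{-1}\mathrm{Nr}_{k/\mathbb Q_p}\pi$. The field $L$ contains $k_\pi$ and has finite residue field. So some finite extension of $L$ contains infinitely many roots of unity if and only if this element is a root of unity. The group $\mathbb G_m$ now gives necessity. Sufficiency follows from [O2, Corollary 2.4], which reduces finiteness for all commutative algebraic groups to finiteness for roots of unity and for abelian varieties with potentially good reduction. ∎

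## 7. Number fields: proof of Theorem 6

**Lemma 7.1.** *Let $M$ be a finite abelian $\ell$-group of rank at most $2g$. Any product of $\nu=\lfloor2\log_2(4g)\rfloor$ commuting endomorphisms of $M$, each of square zero, vanishes.*

*Proof.* Suppose that $x_1\cdots x_\nu y\ne0$. For each $S\subset\{1,\dots,\nu\}$ of size $\lfloor\nu/2\rfloor$, put $y_S=(\prod_{i\in S}x_i)y$. The operator $\prod_{i\notin S}x_i$ kills every $y_{S'}$ with $S'\ne S$, but does not kill $y_S$. So the $y_S$ form an irredundant generating set of a subgroup of $M$. The size of such a set equals the rank of the subgroup. Hence
$$2g\ge\binom{\nu}{\lfloor\nu/2\rfloor}\ge2^{(\nu-1)/2}>2g,$$
a contradiction. ∎

For each prime $\ell$, choose a place of $F$ above $\ell$, with ramification index $e_\ell$. Put $n_\ell=0$ if $e_\ell=1$, and $n_\ell=5v_\ell(e_\ell)+8$ otherwise. Define
$$F'=F(\mu_{N_F}),\qquad N_F=\prod_\ell\ell^{n_\ell}.$$
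Let $U_\ell\subset\mathbb Z_\ell^\times$ be the group of units congruent to $1$ modulo $\ell^{n_\ell}$. View $\mathrm{Gal}(F(\mu_\infty)/F)$ as a subgroup of $\prod_\ell\mathbb Z_\ell^\times$. The inertia group at the chosen place above $\ell$ contains $U_\ell$. This is clear if $e_\ell=1$, and follows from (1) otherwise. Consequently
$$\mathrm{Gal}(F(\mu_\infty)/F')=\prod_\ell U_\ell.$$

Let $M\subset A(F(\mu_\infty))$ be a finite $G_F$-stable subgroup, with $\ell$-primary part $M_\ell$. In the commutative ring of endomorphisms of $M_\ell$ generated by $G_F$, define the ideals
$$I=(\gamma-1:\gamma\in U_r,\ r\ne\ell),\qquad J_0=(\gamma-1:\gamma\in U_\ell),\qquad J_1=(\gamma-\chi(\gamma):\gamma\in U_\ell).$$
By semistability, the displayed generators of $I$ have square zero [Gr]. Lemma 7.1 gives $I^\nu=0$.

We claim that $J_0^2J_1^2=0$. Let $K$ be the completion of $F$ at the chosen place above $\ell$. Raynaud's uniformization [BL] gives a $G_K$-stable filtration of $A[\ell^\infty]$ with three graded pieces. Inertia acts on the first through $\chi$ and on the last trivially. The middle piece is $B[\ell^\infty]$ for some $B/K$ with good reduction. It therefore suffices to show that $J_0J_1$ kills the middle piece $M'$ of the induced filtration of $M_\ell$. Note that $M'\subset B(K^{\rm ur}(\mu_{\ell^\infty}))$.

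If $e_\ell>1$, this follows from Theorem 1, applied over a large finite unramified extension of $K$.

If $e_\ell=1$, inertia acts on $M'$ through $\mathbb Z_\ell^\times$, so its composition factors for inertia have order $\ell$. Over the completion of $\mathcal O_{K^{\rm ur}}$, every finite flat group scheme of order $\ell$ is étale or multiplicative [TO]. The connected component of the closure of $M'$ is thus an iterated extension of multiplicative groups, and so is multiplicative. Inertia acts on it through $\chi$, and acts trivially on the étale quotient. This proves the claim.

Filter $M_\ell$ by the powers of $I$. Refine each graded piece by applying $J_0,J_0,J_1,J_1$ in turn. Summing over $\ell$ gives a $G_F$-stable filtration of $M$ with $4\nu$ steps, and $G_{F'}$ acts on each step trivially or through $\chi$. By Lemma 2.2, each step has order at most $\max_{A'}\#A'(F')_{\rm tors}$. Since $4\nu\le8\log_2(4g)$ and $M$ was arbitrary, the first inequality follows.

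If $A$ has good reduction at $\mathfrak p$, so does every $A'$. Theorem 1, applied over a completion of $F'$ above $\mathfrak p$, bounds $\#A'(F')_{\rm tors}$ by $C_0^g$ with $C_0=C_0(F,\mathfrak p)$ explicit. This gives the second inequality. ∎
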